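\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\Li}{{\rm Li}_2(\tfrac14)}
\newcommand{\zt}{\zeta(\tfrac32)}

\begin{document}
\title{Dimer-dimer scattering and equation of state of a quasi-one-dimensional Fermi gas beyond the Yang-Gaudin limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy levels of a two-species Fermi gas in a harmonic waveguide are obtained on the BCS side of the crossover through fourth order in the confinement length, for arbitrary one-dimensional coupling. The calculation rests on exact formulas for the effective-range and three-body contacts of the Yang-Gaudin model. We find the first two corrections to the dimer-dimer scattering length $a_{dd}$ in closed form, and the ground-state energy for any ratio of dimer size to particle spacing. From third order on, this energy differs from the Lieb-Liniger result based on $a_{dd}$ alone.
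\end{abstract}

\maketitle

Fermionic atoms in a tight waveguide realize a quasi-one-dimensional (1D) BEC-BCS crossover that is accessible to the Bethe Ansatz \cite{tokatly,fuchs}. Mora, Komnik, Egger and Gogolin \cite{mkeg} described it by Lieb-Liniger (LL) equations \cite{lieb} whose only interaction parameter is the dimer-dimer scattering length $a_{dd}$. They found the exact leading term of $a_{dd}$ at each end of the crossover and interpolated by adding the two. To go further on the BCS side, one must include virtual transverse excitations, which spoil the integrability of the Yang-Gaudin (YG) model \cite{yang,gaudin}. Chevy and Orso \cite{chevy} derived the resulting effective-range and three-body interactions, and Gradova and Chevy \cite{gradova} recently showed that a model fitted to two-body data misses the latter. The energy shift was computed in Ref.~\cite{chevy} for weak 1D coupling, by expanding around the free Fermi sea. That expansion contains no dimers and cannot give $a_{dd}$. For bosons, the three-body correlator is known exactly \cite{cheianov,pozsgay} and has been combined with finite-size spectra to study cluster scattering \cite{tanaka}, but we know of no fermionic counterpart. In this Letter, we evaluate both corrections {\sl exactly in Bethe states of any coupling, particle number and polarization}, see Eqs.~(\ref{W}) and (\ref{T}). This gives the dimer-dimer amplitude (\ref{add}) and the equation of state (\ref{eos}). The first corrects the interpolation of Ref.~\cite{mkeg}, and the second contains the quasi-1D result of Ref.~\cite{chevy} as its high-density limit.

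We consider $N$ fermions of mass $m_0$ and spin $\uparrow,\downarrow$, with a zero-range interaction of 3D scattering length $a<0$. The transverse trap has frequency $\omega_\perp$ and length $a_\perp=(2\hbar/m_0\omega_\perp)^{1/2}$, and the longitudinal direction is a ring of length $L$. We set $\hbar=2m_0=1$, so that $\omega_\perp=4/a_\perp^2$, and omit the zero-point energy. Two unlike atoms with relative momentum $q$ scatter only in the even channel, with amplitude $-1/[1+iq\,a_{aa}(q)]$, where \cite{olshanii}
\begin{equation}\label{aaa}
a_{aa}(q)=-\frac{a_\perp}{2}\left[\frac{a_\perp}{a}+\zeta\Bigl(\frac12,1-\frac{q^2a_\perp^2}{4}\Bigr)\right]
\end{equation}
involves the Hurwitz zeta function. The dimer is the pole at $q=i\kappa$, and its size is $a_B=1/\kappa=a_{aa}(i\kappa)$. Its binding energy is $2\kappa^2=2\omega_\perp\Omega_B$, where $\Omega_B=(a_\perp/2a_B)^2$ solves $\zeta(1/2,\Omega_B)=-a_\perp/a$. Let $k_*$ be the larger of $\kappa$ and the typical longitudinal momentum. Our only small parameter is $\epsilon=k_*a_\perp$. We expand around the YG Hamiltonian with the exact binding energy,
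\begin{equation}\label{YG}
H=-\sum_j\partial_j^2+2c\sum_{i<j}\delta(z_i-z_j),\qquad c=-2\kappa .
\end{equation}

We first collect three {\sl properties of a normalized Bethe state} $\Psi$ of Eq.~(\ref{YG}). Throughout, $p_j=-i\partial_j$ is applied inside the sectors of fixed particle ordering, so that it produces no $\delta$-functions. (i) In each sector, $\Psi$ is a sum of plane waves built from the same momenta $k_1,\ldots,k_N$. Hence
\begin{equation}\label{charges}
\sum_j p_j^m\,\Psi=Q_m\Psi,\qquad Q_m=\sum_j k_j^m ,
\end{equation}
holds pointwise. The $Q_m$ are real, with $Q_1=P$ the momentum and $Q_2=E$ the energy. (ii) For a pair, say $\{12\}$, put $K=p_1+p_2$, $q=(p_1-p_2)/2$ and $X=(z_1+z_2)/2$. Let $\jump{\cdot}$ denote the jump from $z_1-z_2=0^-$ to $0^+$. Then
\begin{equation}\label{bc}
\jump{F\Psi}=0,\qquad \jump{q\Psi}=-ic\Psi ,
\end{equation}
for any symmetric polynomial $F(p_1,p_2)$. (iii) Among any three atoms, two have the same spin, so $\Psi$ vanishes where three coordinates coincide. By Eq.~(\ref{bc}), its gradient is continuous at these triple points. We can therefore define the two- and three-body contacts
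\begin{align}
W[F]&=\sum_{i<j}\int d^Nz\,\delta(z_i-z_j)\,\Psi^*F(p_i,p_j)\Psi ,\\
T&=\sum_{i<j}\sum_{l\ne i,j}\int d^Nz\,\delta(z_i-z_j)\delta(z_l-z_i)|\partial_l\Psi|^2 .
\end{align}
In second quantization, $T$ is the mean of $\int dz\,(t_\uparrow^\dagger t_\uparrow+t_\downarrow^\dagger t_\downarrow)$, with $t_{\uparrow,\downarrow}=\psi_\downarrow\psi_\uparrow\partial_z\psi_{\uparrow,\downarrow}$.

Next we {\sl eliminate the closed channels}. The operators that appear are those of Ref.~\cite{chevy}. We rederive their coefficients in order to show that nothing else enters through order $\epsilon^4$, even at strong 1D coupling. Elimination of the excited transverse states generates local $b$-body terms with $d$ derivatives, where $d$ is even by parity. If such a term arises at order $c^\nu$, its coefficient scales as $c^\nu a_\perp^{b+d+\nu-3}$ on dimensional grounds. Its contribution to the energy per particle is then at most of order $k_*^2\epsilon^{b+d+\nu-3}$. An excitation must be created and removed again, so $\nu\ge2$, and we need only $b+d\le5$. Terms with $b\ge3$ and $d=0$ vanish by the Pauli principle. For $b=3$ and $d=2$, the same principle leaves only $t^\dagger t$, whose coefficient is needed at order $c^2$.

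The two-body terms are fixed by Eq.~(\ref{aaa}). They replace $c$ by $-2/a_{aa}(q)=c+\Delta c$. Expanding the zeta function gives, to the required order,
\begin{equation}
\Delta c=-\frac{\zt}{32}\,c^2a_\perp^3\,(q^2+\kappa^2).
\end{equation}
The energy then shifts by $2W[\Delta c]$, see Eq.~(\ref{green}) below, in analogy with the 3D range correction \cite{werner}. Another off-shell form of this term would differ by three-body terms with $\nu\ge3$, which either vanish ($d=0$) or are ${\cal O}(\epsilon^5)$.

For the three-body term, note that a collision of the pair $\{12\}$ excites its relative motion to the radial level $n_r\ge1$, of energy $2n_r\omega_\perp$, with vertex $2c\,\delta(z_1-z_2)$. The normalized relative modes of $\{12\}$ and $\{13\}$ have overlap $1/2$, so the states with $2n_r$ quanta have overlap $4^{-n_r}$, as in the kernel of Ref.~\cite{meg}. For disjoint pairs the overlap is zero. With $x=z_1-z_2$, $y=z_1-z_3$, and the longitudinal kinetic energy $H_0$, second-order perturbation theory gives
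\[
-4c^2\sum_{n_r\ge1}\delta(x)\frac{4^{-n_r}}{2n_r\omega_\perp+H_0-E}\,\delta(y)+(x\leftrightarrow y).
\]
Here atoms 2 and 3 have equal spin, so $\Psi\simeq A(x-y)$ near the triple point. Expand in $H_0-E$. The zeroth order vanishes. The first order has prefactor $c^2\,\Li/\omega_\perp^2$, where $\Li=\sum_{j\ge1}4^{-j}/j^2\simeq0.2677$. Only the part $-2\partial_x\partial_y$ of $H_0$ contributes, and it gives $-2|A|^2$ for each of the two orderings. The same triple contributes $2|A|^2$ to $T$. The total shift is therefore \cite{note}
\begin{equation}\label{shift}
\Delta E=-\frac{\zt}{16}c^2a_\perp^3\,W[q^2+\kappa^2]-\frac{\Li}{8}c^2a_\perp^4\,T ,
\end{equation}
with an error ${\cal O}(Nk_*^2\epsilon^5)$. For degenerate levels, Eq.~(\ref{shift}) gives the diagonal matrix elements, which suffice for the free energy. Equation (\ref{shift}) is an asymptotic expansion in the usual sense of effective theory. The evaluation of $W$ and $T$ that follows is exact and holds for either sign of $c$.

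We begin with the {\sl two-body contacts}. In a product $\Psi^*\Phi$, let $p_j$ act on the second factor and $\bar p_j=i\partial_j$ on the first. Then $p_j^m-\bar p_j^m=-i\partial_j\chi_j^{(m)}$, where $\partial_j$ acts on the whole product and
\[
\chi_j^{(2)}=p_j+\bar p_j,\qquad \chi_j^{(3)}=p_j^2+p_j\bar p_j+\bar p_j^2 .
\]
The fluxes normal to the plane $z_1=z_2$ are
\begin{align*}
\chi_1^{(2)}-\chi_2^{(2)}&=2(q+\bar q),\\
\chi_1^{(3)}-\chi_2^{(3)}&=(2K+\bar K)q+(K+2\bar K)\bar q .
\end{align*}
Suppose that $\Phi$ is continuous and $\jump{q\Phi}=-i(c\Phi+\sigma\Psi)$, with a symmetric polynomial $\sigma(p_1,p_2)$. Equation (\ref{bc}) then gives
\begin{subequations}\label{jumps}
\begin{align}
\jump{(\chi_1^{(2)}-\chi_2^{(2)})\Psi^*\Phi}={}&-2i\,\Psi^*\sigma\Psi ,\\
\jump{(\chi_1^{(3)}-\chi_2^{(3)})\Psi^*\Phi}={}&-c\,\partial_X(\Psi^*\Phi)\nonumber\\
&-i(2K+\bar K)\Psi^*\sigma\Psi .
\end{align}
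\end{subequations}
Now let $\Phi=\partial_\alpha\Psi$ at $\alpha=0$, for a family of periodic states obeying Eq.~(\ref{charges}). Differentiating that equation yields $\sum_j(p_j^m-\bar p_j^m)\Psi^*\Phi=(\partial_\alpha Q_m)|\Psi|^2$. On integration over all sectors, the left side becomes $i$ times the jumps (\ref{jumps}), integrated over all contact planes. Both $\Psi^*\Phi$ and $\Psi^*\sigma\Psi$ are continuous in $X$, since by (iii) they vanish when $X$ passes a third atom. Their total $X$-derivatives thus integrate to zero, and $\bar K$ can be replaced by $K$. We obtain
\begin{equation}\label{green}
\partial_\alpha Q_2=2W[\sigma],\qquad \partial_\alpha Q_3=3W[K\sigma].
\end{equation}

To construct such families, we borrow the rapidity deformation known from long-range spin chains \cite{bargheer,currents}. In Yang's amplitudes \cite{yang}, replace each $k_j$ by $u_j=k_j+\alpha k_j^s$, while leaving the plane waves $e^{ik_jz}$ unchanged. The Yang-Baxter relation holds for arbitrary $u_j$, so the wavefunction remains consistent. It is periodic if
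\begin{equation}\label{bethe}
\begin{split}
e^{ik_jL}&=\prod_\beta\frac{u_j-\Lambda_\beta+ic/2}{u_j-\Lambda_\beta-ic/2},\\
\prod_j\frac{\Lambda_\beta-u_j+ic/2}{\Lambda_\beta-u_j-ic/2}&=\prod_{\gamma\ne\beta}\frac{\Lambda_\beta-\Lambda_\gamma+ic}{\Lambda_\beta-\Lambda_\gamma-ic},
\end{split}
\end{equation}
where the $\Lambda_\beta$ are spin rapidities. In the jump condition (\ref{bc}), $p_1-p_2$ is replaced by $p_1-p_2+\alpha(p_1^s-p_2^s)$. Hence
\[
\sigma=-c\,(p_1^s-p_2^s)/(p_1-p_2).
\]
Let $G$ be the Gaudin matrix, i.e., the Jacobian of the logarithmic equations $k_jL+\ldots={\rm const}$ and their spin partners with respect to all $k_j$ and $\Lambda_\beta$, at $\alpha=0$. We consider regular Bethe states, for which $G$ is invertible. Since $k_j=u_j-\alpha u_j^s+{\cal O}(\alpha^2)$, linearizing Eq.~(\ref{bethe}) gives $\partial_\alpha u_j=L\sum_l(G^{-1})_{jl}k_l^s$. Thus $\partial_\alpha Q_{r+1}=(r+1)(J_{rs}-Q_{r+s})$, where
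\begin{equation}\label{J}
J_{rs}=L\sum_{j,l=1}^N k_j^r\,(G^{-1})_{jl}\,k_l^s .
\end{equation}
Up to factors, these are the mean generalized currents of Ref.~\cite{currents}. We use the first relation in Eq.~(\ref{green}) for $s=1,2,3$ and the second for $s=2$. For $s=3$ we have $\sigma=-c(q^2+3K^2/4)$. The result is
\begin{equation}\label{W}
\begin{split}
&cW[1]=Q_2-J_{11},\qquad cW[K]=Q_3-J_{12},\\
&cW[K^2]=Q_4-J_{22},\\
&4cW[q^2]=Q_4-4J_{13}+3J_{22}.
\end{split}
\end{equation}
Because $p_1p_2=K^2/4-q^2$, we also have $cW[p_1p_2]=J_{13}-J_{22}$.

We now turn to the {\sl three-body contact}. The argument is in the spirit of Zamolodchikov's factorization of $T\bar T$ \cite{zam}, but uses $Q_1$, $Q_2$ and $Q_3$ together. Fix $z_1=z_2=X$, and let the remaining `spectator' coordinates $z_l$ run over $(X,X+L)$. With $e=p_1^2+p_2^2$, we have $p_1^3+p_2^3=\frac32Ke-\frac12K^3$. The differences $\Delta_m=p_1^m+p_2^m-\bar p_1^m-\bar p_2^m$ therefore obey
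\begin{align*}
\Delta_3&=\tfrac34(K+\bar K)\Delta_2+{\cal B}\Delta_1,\\
{\cal B}&=\tfrac34(e+\bar e)-\tfrac12(K^2+K\bar K+\bar K^2).
\end{align*}
Acting on $\Psi^*\Psi$, Eq.~(\ref{charges}) gives $\Delta_m=-\sum_{l\ge3}(p_l^m-\bar p_l^m)$. It follows that
\begin{equation}\label{field}
{\cal J}_l=\Bigl[\chi_l^{(3)}-\tfrac34(K+\bar K)\chi_l^{(2)}-{\cal B}\Bigr]\Psi^*\Psi
\end{equation}
is {\sl divergence-free in the spectator coordinates}: $\sum_{l\ge3}\partial_l{\cal J}_l=0$ in every sector.

Multiply this equation by $w=\sum_{l\ge3}(z_l-X)$ and integrate by parts over the spectators. Two kinds of boundary terms arise. The ends $z_l=X$ and $X+L$ are triple points, where only terms with one derivative on each factor survive. There $(K+p_l)\Psi=0$, since $\Psi$ vanishes along the whole triple line. At both ends, therefore,
\[
{\cal J}_l=\bigl(1+\tfrac32+\tfrac12\bigr)|\partial_l\Psi|^2=3|\partial_l\Psi|^2 ,
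\]
while $w$ differs by $L$. On a plane $z_l=z_{l'}$ where two spectators meet, Eq.~(\ref{jumps}) with $\Phi=\Psi$ and $\sigma=0$ gives $\jump{{\cal J}_l-{\cal J}_{l'}}=-c(\partial_l+\partial_{l'})|\Psi|^2$. The term with $\chi^{(2)}$ has no jump because $K$ and $\bar K$ are tangential to this plane. One more integration by parts, using $(\partial_l+\partial_{l'})w=2$ and (iii), leads to
\begin{equation}\label{virial}
\begin{split}
3L\sum_l\int\delta(z_l-X)&|\partial_l\Psi|^2=\sum_l\int{\cal J}_l\\
&+2c\sum_{l<l'}\int\delta(z_l-z_{l'})|\Psi|^2 .
\end{split}
\end{equation}

To evaluate the right side, we use Eqs.~(\ref{charges}) and (\ref{bc}) and property (iii) to write
\[
\sum_l\int|\partial_l\Psi|^2+2c\sum_{l<l'}\int\delta(z_l-z_{l'})|\Psi|^2=\int\Psi^*(E-e)\Psi .
\]
In particular, $\int\Psi^*e\Psi$ is real, so $\bar e$ can be replaced by $e$. After integration over $X$, we may again replace $\bar K$ by $K$. The $\chi^{(3)}$ terms and the last term of Eq.~(\ref{virial}) then combine to $3(E-e)$. Since $\sum_l\chi_l^{(2)}=2P-K-\bar K$, the $\chi^{(2)}$ terms give $-3K(P-K)$. Finally, $-{\cal B}$ becomes $\frac32(K^2-e)=3p_1p_2$ for each of the $N-2$ spectators. The total is $3(E-PK+Np_1p_2)$. Summing over all pairs, we arrive at
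\[
LT=E\,W[1]-P\,W[K]+N\,W[p_1p_2].
\]
The three-body contact is thus {\sl fixed by two-body contacts}, and with Eq.~(\ref{W}),
\begin{equation}\label{T}
\begin{split}
cLT={}&Q_2(Q_2-J_{11})-Q_1(Q_3-J_{12})\\
&+N(J_{13}-J_{22}).
\end{split}
\end{equation}
Equations (\ref{shift}), (\ref{W}) and (\ref{T}) express the shift of any regular Bethe level through its rapidities alone.

For the crossover problem we need {\sl fully paired states} of $M=N/2$ dimers. Up to terms exponentially small in $\kappa L$, their momenta are $\lambda_j\pm i\kappa$, with \cite{gaudin}
\begin{equation}\label{pairs}
2\lambda_jL-2\sum_l\arctan\frac{\lambda_j-\lambda_l}{2\kappa}=2\pi n_j
\end{equation}
and (half-)integers $n_j$. The Jacobian of these equations is
\[
{\cal G}_{jl}=\delta_{jl}\Bigl[2L-\sum_{i}\varphi(\lambda_j-\lambda_i)\Bigr]+\varphi(\lambda_j-\lambda_l),
\]
where $\varphi(u)=4\kappa/(u^2+4\kappa^2)$. In the deformed problem (\ref{bethe}), it is the $u_j$ that form the pairs $\lambda_j\pm i\kappa$. The left side of Eq.~(\ref{pairs}) then acquires the term $-\alpha Lh_s(\lambda_j)$, with $h_s(\lambda)=2\,{\rm Re}(\lambda+i\kappa)^s$. Hence $J_{rs}=L\sum_{jl}h_r(\lambda_j)({\cal G}^{-1})_{jl}h_s(\lambda_l)$. Define
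\[
S_r=\sum_j\lambda_j^r,\qquad I_{rs}=2L\sum_{jl}\lambda_j^r({\cal G}^{-1})_{jl}\lambda_l^s .
\]
The rows of ${\cal G}$ sum to $2L$, so $I_{0s}=S_s$, and
\begin{align*}
Q_2&=2(S_2-\kappa^2M), & Q_4&=2(S_4-6\kappa^2S_2+\kappa^4M),\\
J_{13}&=2(I_{13}-3\kappa^2I_{11}), & J_{22}&=2(I_{22}-2\kappa^2S_2+\kappa^4M),
\end{align*}
while $J_{11}=2I_{11}$. For $P=0$, Eq.~(\ref{shift}) becomes
\begin{equation}\label{paired}
\begin{split}
&\Delta E=\frac{\zt}{16}\kappa a_\perp^3\,(X_4-8\kappa^2X_2)\\
&+\Li\frac{\kappa a_\perp^4}{L}\bigl[S_2X_2+M(I_{13}-I_{22}-2\kappa^2I_{11})\bigr],
\end{split}
\end{equation}
where $X_2=S_2-I_{11}$ and $X_4=S_4-4I_{13}+3I_{22}$.

Let us apply this to the {\sl four-body problem}. Two dimers with momenta $\pm k$ have $\lambda_{1,2}=\pm k/2$ and $E=k^2-4\kappa^2$. We stay below the breakup threshold, $k^2<2\kappa^2$. The even and odd vectors are eigenvectors of ${\cal G}$ with eigenvalues $2L$ and $2(L-\varphi)$, where $\varphi=\varphi(k)$. Thus $S_2=k^2/2$, $I_{22}=S_4=k^4/8$, and $I_{11}/S_2=I_{13}/S_4=L/(L-\varphi)$. Equation (\ref{paired}) gives
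\begin{equation}\label{two}
\begin{split}
\Delta E=\frac{k^2}{L-\varphi}\Bigl[&\frac{\zt}{32}\kappa a_\perp^3(8\kappa^2-k^2)\varphi\\
&-2\,\Li\,\kappa^3a_\perp^4\Bigr].
\end{split}
\end{equation}
Write the dimer-dimer amplitude as $-1/[1+ik\,a_{dd}(k)]$, so that $a_{dd}=a_{dd}(0)$ is the scattering length of Ref.~\cite{mkeg}. On a large ring, $kL-2\arctan[k\,a_{dd}(k)]$ must be an odd multiple of $\pi$ \cite{luscher}. Comparison with Eq.~(\ref{pairs}) recovers the known leading term $a_{dd}(k)=a_B/2$. A change $\Delta a_{dd}$ shifts $k$ according to $(L-\varphi)\Delta k=2\kappa\varphi k\,\Delta a_{dd}$, and $\Delta E=2k\Delta k$. When this is matched to Eq.~(\ref{two}), $L$ drops out, as it must, and we find
\begin{equation}\label{add}
\begin{split}
a_{dd}(k)=\frac{a_B}{2}\Bigl[1&+\zt\Bigl(1-\frac{k^2a_B^2}{8}\Bigr)\Omega_B^{3/2}\\
&-16\,\Li\Bigl(1+\frac{k^2a_B^2}{4}\Bigr)\Omega_B^2\\
&+{\cal O}(\Omega_B^{5/2})\Bigr].
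\end{split}
\end{equation}
At $k=0$, the two coefficients are $2.612$ and $-4.282$. In terms of $a_{aa}=a_{aa}(0)$, the scattering length reads
\[
a_{dd}=\frac{a_{aa}}{2}+\frac{3\zt}{32}\frac{a_\perp^3}{a_{aa}^2}-\frac{\Li}{2}\frac{a_\perp^4}{a_{aa}^3}+{\cal O}\Bigl(\frac{a_\perp^5}{a_{aa}^4}\Bigr).
\]
The additive interpolation of Ref.~\cite{mkeg} amounts to $a_{dd}\approx(a_B/2)(1-3.3\,\Omega_B)$. Equation (\ref{add}) shows that {\sl there is no term linear in} $\Omega_B$, and that the leading correction has the opposite sign.

Equation (\ref{two}) can be checked without Eqs.~(\ref{W}) and (\ref{T}), by integrating the four-body wavefunction directly. Take $L\to\infty$, $\kappa=1$ and $D=k^2+4$. When both $\uparrow$ coordinates $x_{1,2}$ lie to the left of both $\downarrow$ coordinates $y_{1,2}$, one has \cite{mkeg}
\[
\Psi={\cal N}e^{x_1+x_2-y_1-y_2}\sin\frac{k(x_1-x_2)}{2}\sin\frac{k(y_1-y_2)}{2}.
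\]
The other sectors follow from Eq.~(\ref{bc}), and ${\cal N}^2=4D/(kL)^2$. The triple points give
\[
T=2L{\cal N}^2k^2\int dy\,e^{-2|y|}\sin^2(ky/2)=4k^2/L .
\]
In $W[q^2+1]$, each of the four unlike pairs has two orderings with the pair between the spectators and four with the pair at one end. In units of $L{\cal N}^2$, these contribute $k^4(k^2-20)/(128D^2)$ and $k^4/(256D)$ each. The total is $W[q^2+1]=k^2(k^2-8)/(2LD)$. Inserting both values in Eq.~(\ref{shift}) reproduces Eq.~(\ref{two}).

We next solve the {\sl many-body problem} for the ground state at dimer density $n=M/L$. In the thermodynamic limit, the $\lambda_j$ fill an interval $[-B,B]$ with density $Lf_0/\pi$, where
\begin{equation}\label{fs}
f_s(\lambda)+\int_{-B}^B\frac{d\lambda'}{2\pi}\,\varphi(\lambda-\lambda')f_s(\lambda')=\lambda^s .
\end{equation}
The vector $2L{\cal G}^{-1}\lambda^s$ tends to $f_s/f_0$, so that $I_{rs}=(L/\pi)\int\lambda^rf_s\,d\lambda$. All quantities in Eq.~(\ref{paired}) can be reduced to the two moments $\mu_2$ and $\mu_4$ of Gaudin's distribution, where $\mu_r=S_r/M$. Let a dot denote $n\partial_n$ at fixed $\kappa$. Differentiating Eq.~(\ref{pairs}) with respect to $L$ gives
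\[
I_{11}=M\dot\mu_2/2,\qquad I_{13}=M\dot\mu_4/4 .
\]
For $I_{22}$, we use a device familiar from the LL equation \cite{ristivojevic}. Differentiate Eq.~(\ref{fs}) in $\lambda$, integrate by parts, multiply by $f_r$, and integrate over $[-B,B]$. For odd $r+s$, this yields
\[
rI_{r-1,s}+sI_{r,s-1}=(2L/\pi)f_r(B)f_s(B).
\]
The product of the cases $(r,s)=(0,1)$ and $(2,3)$ equals that of $(0,3)$ and $(2,1)$, so
\[
M(2I_{13}+3I_{22})=3S_2(S_2+2I_{11}).
\]
Substituting in Eq.~(\ref{paired}), we obtain the {\sl equation of state for arbitrary} $na_B$,
\begin{equation}\label{eos}
\begin{split}
\frac{E_0}{M}={}&2(\mu_2-\kappa^2)+\frac{\zt}{16}\kappa a_\perp^3\bigl[4\kappa^2(\dot\mu_2-2\mu_2)+R\bigr]\\
&-\Li\,\kappa na_\perp^4\Bigl[\kappa^2\dot\mu_2+\frac32\mu_2\dot\mu_2-\frac{5}{12}\dot\mu_4\Bigr],
\end{split}
\end{equation}
with an error ${\cal O}(k_*^2\epsilon^5)$. Here
\begin{equation}
R=X_4/M=\mu_4-\tfrac32\dot\mu_4+3\mu_2(\mu_2+\dot\mu_2).
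\end{equation}

This result measures the accuracy of the LL description. Its energy $E_{LL}$ is the first term of Eq.~(\ref{eos}), with $\kappa$ replaced by $1/(2a_{dd})$ inside $\mu_2$. Since $\mu_2/n^2$ then depends only on $na_{dd}$, we have $a_{dd}\,\partial\mu_2/\partial a_{dd}=\dot\mu_2-2\mu_2$. Inserting the corrected $a_{dd}$ from Eq.~(\ref{add}) therefore reproduces the third-order term proportional to $\dot\mu_2-2\mu_2$, but leaves
\begin{equation}\label{diff}
\frac{E_0-E_{LL}}{M}=\frac{\zt}{16}\kappa a_\perp^3R+{\cal O}(k_*^2\epsilon^4).
\end{equation}
For $na_B\ll1$, we may linearize the arctangent in Eq.~(\ref{pairs}). The $\lambda_j$ are then uniformly distributed with $B=\pi n/(2-na_B)$, which gives $R\simeq-\pi^4n^5/(60\kappa)$. The difference (\ref{diff}) is $-\pi^4\zt a_\perp^3n^5/960$. It is small, in line with Ref.~\cite{mkeg}, but not zero. For $na_B\gg1$, the contacts approach their Fermi-sea values $W[q^2]=M\pi^2n^3/6$ and $T=2M\pi^2n^4/3$, so that $R\simeq-2\pi^2\kappa n^3/3$. With $E_F=\pi^2n^2$ and $\gamma=-\kappa/n$, we get
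\[
\frac{\Delta E}{E_0}=-\gamma^2\left[\frac{\zt}{2\pi^3}\Bigl(\frac{E_F}{\omega_\perp}\Bigr)^{3/2}+\frac{8\,\Li}{\pi^4}\Bigl(\frac{E_F}{\omega_\perp}\Bigr)^{2}\right],
\]
in agreement with Eqs.~(45)--(47) of Ref.~\cite{chevy}. In this regime $R$ supplies the whole leading correction, which the LL equations miss even when the exact $a_{dd}$ is used.

In experiments, $\Omega_B$ is tuned by a Feshbach resonance and measured by rf spectroscopy \cite{moritz}, so Eqs.~(\ref{add}) and (\ref{eos}) contain no adjustable parameter. At $a_\perp/a\simeq-2.95$, where $\Omega_B=0.05$, Eq.~(\ref{add}) gives $a_{dd}\simeq1.14\,a_\perp$, compared with $0.93\,a_\perp$ from the interpolation. In a dilute gas, the leading deviation of the breathing-mode frequency from its hard-core value is proportional to $a_{dd}$, and is therefore about $20\%$ larger than the interpolation predicts. Our expansion requires $\Omega_B\ll1$ and does not locate the dimer-dimer resonance, $a_{dd}=0$. It does show that the estimate $\Omega_B\approx0.3$ \cite{mkeg} comes from a linear term that is absent on the BCS side. A full numerical solution of the confined four-body problem is needed to find the resonance, and Eq.~(\ref{add}) provides a test for it.

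\begin{thebibliography}{99}
\bibitem{note} The three-body coupling is printed with ${\rm Li}_{1/2}(1/4)$ in Eq.~(34) of Ref.~\cite{chevy} and Eq.~(21) of Ref.~\cite{gradova}. Our derivation gives ${\rm Li}_2(1/4)$, as does the energy in Eq.~(47) of Ref.~\cite{chevy}.
\end{thebibliography}

\end{document}
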